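\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\title{The spectrum of a Hamming ball via smaller balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Avni and Samorodnitsky which determines the eigenvalues, multiplicities and eigenspaces of a Hamming ball. Multiplication by $x_a-x_b$ takes eigenfunctions of the ball of radius $r-1$ in dimension $n-2$ to eigenfunctions of the ball of radius $r$ in dimension $n$. A function orthogonal to all such products depends only on the Hamming weight. These two observations reduce the theorem to the classical case of spherical functions. The same argument applies to a union of consecutive Hamming spheres.
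\end{abstract}

\section{Introduction}

This note is concerned with the spectrum of the graph which the Hamming cube induces on a Hamming ball. The largest eigenvalue of this graph appears in bounds for error-correcting codes \cite{FT} and in extremal problems on subgraphs of the cube \cite{BLL}. Avni and Samorodnitsky \cite{AS} found the whole spectrum. They expressed the eigenvalues through roots of Krawtchouk polynomials, and related the eigenspaces to those of the Johnson scheme. Our purpose is to give a simpler proof of their theorem.

The argument in \cite{AS} first establishes the existence, uniqueness and spanning properties of \emph{zonal semi-symmetric functions} on a sphere. It assembles these functions into invariant subspaces, computes a tridiagonal matrix on each subspace, and conjugates it to a Jacobi matrix of the Krawtchouk polynomials.

The shortest alternative we know of uses the action of $\mathfrak{sl}_2$ on the cube, or equivalently its Terwilliger algebra \cite{Go,Sri,Fei}. An elementary account, with applications to other operators truncated to a ball, is given in \cite{HL}. One splits the adjacency operator into a raising part $R$ and a lowering part $L$, and computes their commutator. An induction gives $LR^kh=k(n-2t-k+1)R^{k-1}h$ for a function $h$ on the $t^{th}$ sphere with $Lh=0$. From this one deduces that $R$ is injective below the middle level, and that the chains $h,Rh,R^2h,\ldots$ decompose the space of functions. To obtain the theorem, one then truncates the chains, locates their members in the Johnson eigenspaces, and matches the coefficients with the Krawtchouk recurrence in dimension $n-2t$.

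The proof below needs no zonal functions, commutators, or ranks of incidence matrices. It shows that every eigenvalue of a ball belongs to a \emph{spherical} eigenfunction, either of the ball itself or of a smaller ball. The dimension $n-2t$ arises without calculation, as the number of coordinates left after $t$ pairs are deleted. The only matrix entries we need are the numbers of neighbors a point has above and below it.

We first fix the terminology.

\subsubsection*{Hamming spheres and Krawtchouk polynomials}

Write $|x|$ for the number of ones in $x\in\{0,1\}^n$. Let $S(n,i)=\{x:|x|=i\}$ and $B(n,r)=\{x:|x|\le r\}$. Two points are adjacent if they differ in exactly one coordinate, and $A(n,r)$ is the adjacency matrix of the resulting graph on $B(n,r)$. Functions are real valued, with the inner product $\sum_x f(x)g(x)$. A function is \emph{spherical} if it depends only on $|x|$.

\begin{itemize}
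\item \emph{The eigenspaces of a sphere.} For $0\le j\le i\le n/2$, let $U_j$ be the space of functions on $S(n,i)$ spanned by the monomials $\prod_{a\in z}x_a$ with $|z|\le j$, and let $U_{-1}=\{0\}$. As in \cite{AS}, the $j^{th}$ eigenspace of $S(n,i)$ is $V_j=U_j\cap U_{j-1}^{\perp}$. We use nothing about these spaces beyond this definition, which makes them pairwise orthogonal.

\item \emph{Krawtchouk polynomials.} For integers $m,k\ge0$, the polynomial $K_k(\xi)=K^{(m)}_k(\xi)$ is the coefficient of $w^k$ in $G(w)=(1-w)^{\xi}(1+w)^{m-\xi}$. The identity $(1-w^2)G'=(m-2\xi-mw)G$ gives the standard recurrence
\begin{equation}\label{eq:rec}
(m-2\xi)K_k=(m-k+1)K_{k-1}+(k+1)K_{k+1},\qquad K_{-1}=0,\quad K_0=1 .
\end{equation}
In particular, $K_k$ has degree $k$. We denote its set of roots by $\mathcal R(m,k)$. Replacing $w$ by $-w$ shows that this set is invariant under $\xi\mapsto m-\xi$.
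\end{itemize}

\subsection{Our results}

Let $0\le r\le n/2$, and put $B=B(n,r)$ and $A=A(n,r)$. We pass from smaller balls to $B$ by means of the following polynomials, whose name is taken from \cite{FM}.

\begin{definition}
A \emph{basic function} of degree $t$ is a product
\[
p(x)=(x_{a_1}-x_{b_1})\cdots(x_{a_t}-x_{b_t})
\]
in which the $2t$ indices are distinct. For $t=0$ this is the constant $1$. The linear span of the basic functions of degree $t$ is denoted by $P_t$.
\end{definition}

Given such a product $p$, let $x'\in\{0,1\}^{n-2t}$ be the point $x$ with these $2t$ coordinates deleted. If $p(x)\ne0$, then each of the $t$ pairs carries exactly one $1$, and so
\begin{equation}\label{eq:weight}
p(x)\neq0\quad\Longrightarrow\quad |x|=|x'|+t .
\end{equation}
For $t\le r$ and a function $g$ on $B(n-2t,r-t)$, extended by zero outside this ball, we set $(p\otimes g)(x)=p(x)\,g(x')$.

\begin{proposition}\label{pro:basic}
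In the following claims, $p$ stands for a basic function of degree $t$, with $0\le t\le r$, and $g$ for a function on $B(n-2t,r-t)$.
\begin{enumerate}
\item $A(p\otimes g)=p\otimes A'g$, where $A'=A(n-2t,r-t)$.
\item The products $p\otimes g$, over all $t$, all $p$, and all spherical $g$, span $\R^B$.
\item The function $p$ is zero on $B(n,t-1)$. For $t\le i\le r$, its restriction to $S(n,i)$ belongs to $V_t$.
\end{enumerate}
\end{proposition}

\textbf{Notation}. For $0\le t\le r$ and $m=n-2t$, let
\[
\Lambda_t=\{2\xi-m:\ \xi\in\mathcal R(m,r-t+1)\}.
\]
For $\la\in\Lambda_t$, let $\varphi_{t,\la}(k)=K^{(m)}_k\big(\frac{m-\la}{2}\big)\big/\binom mk$ if $0\le k\le r-t$, and $\varphi_{t,\la}(k)=0$ if $k<0$. Define a space of functions on $B$ by
\begin{equation}\label{eq:W}
W_t(\la)=\big\{\,x\mapsto p(x)\,\varphi_{t,\la}(|x|-t)\ :\ p\in P_t\,\big\}.
\end{equation}
We use the convention $\binom n{-1}=0$.

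The next statement is the main theorem of \cite{AS}, with the eigenspaces given explicitly by (\ref{eq:W}).

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item For $0\le t\le r$, the set $\Lambda_t$ consists of $r-t+1$ distinct real numbers. For each $\la\in\Lambda_t$, the space $W_t(\la)$ has dimension $\binom nt-\binom n{t-1}$, and $Af=\la f$ for all $f\in W_t(\la)$.

\item $\R^B$ is the orthogonal direct sum of the spaces $W_t(\la)$. Hence the spectrum of $A$ is $\bigcup_{t=0}^r\Lambda_t$, and an eigenvalue $\la$ has multiplicity
\[
\sum_{t:\,\la\in\Lambda_t}\left(\binom nt-\binom n{t-1}\right).
\]

\item Every $f\in W_t(\la)$ is zero on $B(n,t-1)$, and for $t\le i\le r$ its restriction to $S(n,i)$ belongs to the eigenspace $V_t$ of that sphere. Restriction to $S(n,t)$ is a bijection from $W_t(\la)$ onto the eigenspace $V_t$ of $S(n,t)$.
\end{enumerate}
\end{theorem}

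We add a few comments on the origin of the ingredients. All of them are proved from scratch below.

-- Basic functions are classical. They are the polytabloids which span the two-row Specht modules \cite{James}, and the products of singlets in the language of spin systems. Their relation to the spaces $V_t$, which is the third claim of the proposition, is well known (see e.g.\ \cite{Fil}).

-- The first claim of the proposition is a counterpart, for balls, of the reduction lemma of Vorob'ev, Mogilnykh and Valyuzhenich \cite{VMV} for Johnson graphs. See also \cite{Val}.

-- The induction in the second claim adapts the one by which Filmus and Mossel \cite[Section~3.1]{FM} represent functions on a single sphere by harmonic polynomials. They also find the dimension of $P_t$ by taking differences. The case of spherical functions, Lemma~\ref{lem:spherical} below, is standard.

-- What this note contributes is the observation that these elementary steps, carried out on the ball itself, already give the whole theorem.

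\begin{example}
Take $n=4$ and $r=2$. The spherical eigenfunctions of $B(4,2)$, $B(2,1)$ and $B(0,0)$ have the eigenvalues $\Lambda_0=\{0,\pm\sqrt{10}\}$, $\Lambda_1=\{\pm\sqrt2\}$ and $\Lambda_2=\{0\}$ respectively. The spaces $P_0,P_1,P_2$ have dimensions $1,3,2$. This accounts for all $3+6+2=11$ eigenvalues of $B(4,2)$.
\end{example}

\subsubsection{A more general setting: consecutive spheres}

Let $0\le r_1\le r_2\le n/2$. For $0\le t\le r_2$, put $t^*=\max\{t,r_1\}$. Let $M_t$ be the symmetric tridiagonal matrix with rows and columns indexed by $t^*-t,\ldots,r_2-t$, with zero diagonal, and with $\sqrt{k(n-2t-k+1)}$ in position $(k-1,k)$. The following extension is stated in \cite{AS}, where its proof is omitted as being parallel to that for a ball.

\begin{theorem}\label{thm:general}
Each $M_t$ has $r_2-t^*+1$ distinct eigenvalues. The space of functions on $\bigcup_{i=r_1}^{r_2}S(n,i)$ is an orthogonal direct sum of spaces $W_t(\la)$, where $0\le t\le r_2$ and $\la$ is an eigenvalue of $M_t$, with the following properties.
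\begin{enumerate}
\item $W_t(\la)$ has dimension $\binom nt-\binom n{t-1}$, and the adjacency matrix of the induced graph acts on it as multiplication by $\la$.
\item The restriction of $f\in W_t(\la)$ to $S(n,i)$ is zero for $r_1\le i<t^*$, and belongs to $V_t$ for $t^*\le i\le r_2$. Restriction to $S(n,t^*)$ is a bijection from $W_t(\la)$ onto the eigenspace $V_t$ of that sphere.
\end{enumerate}
\end{theorem}

\section{Proofs}

\subsection{Proof of Proposition~\ref{pro:basic}}

\emph{First claim.} Regard $F=p\otimes g$ as a function on the whole cube. By (\ref{eq:weight}) it is zero outside $B$. So for $x\in B$, the value $(AF)(x)$ is the sum of $F$ over all $n$ neighbors of $x$ in the cube.

Let $x_a-x_b$ be a factor of $p$. Flipping $x_a$ turns this factor into $1-x_a-x_b$, and flipping $x_b$ turns it into $x_a+x_b-1$. The other factors of $F$ do not change, so these two neighbors cancel. The remaining $n-2t$ neighbors contribute $p(x)$ times the sum of $g$ over the neighbors of $x'$. This equals $(p\otimes A'g)(x)$, since by (\ref{eq:weight}) either $p(x)=0$ or $x'\in B(n-2t,r-t)$.

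\emph{Second claim.} We use induction on $r$, for all $n\ge 2r$ at once. For $r=0$ every function is spherical.

Let $r\ge1$, and suppose that $f$ is orthogonal to $(x_a-x_b)\otimes h$ for all $a\ne b$ and all functions $h$ on $B(n-2,r-1)$. If $x\in B$ and $x_a\ne x_b$, then taking $h$ to be the indicator of $x'$ shows that exchanging $x_a$ and $x_b$ does not change $f(x)$. Thus $f$ is invariant under all transpositions of coordinates, which means that it is spherical.

Consequently, every function on $B$ is a spherical function (the case $t=0$) plus a sum of functions $(x_a-x_b)\otimes h$. By induction, each $h$ is a sum of products $q\otimes g$, with $g$ spherical and $q$ a basic function of the other $n-2$ variables. Since $(x_a-x_b)\,q$ is again basic, the claim follows.

\emph{Third claim.} By (\ref{eq:weight}), $p$ is zero on $B(n,t-1)$. On $S(n,i)$ it lies in $U_t$, since it has degree $t$. A monomial of degree less than $t$ avoids both variables of some factor $x_a-x_b$ of $p$. Exchanging these two variables permutes $S(n,i)$, preserves the monomial, and changes the sign of $p$. Hence $p\perp U_{t-1}$. \qed

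\subsection{Proof of Theorem~\ref{thm:main}}

We begin with the spherical eigenfunctions.

\begin{lemma}\label{lem:spherical}
The set $\Lambda_t$ consists of $r-t+1$ distinct real numbers. For $\la\in\Lambda_t$, the function $y\mapsto\varphi_{t,\la}(|y|)$ is an eigenfunction of $A'=A(n-2t,r-t)$ with eigenvalue $\la$. These functions form a basis of the spherical functions on $B(n-2t,r-t)$.
\end{lemma}

\begin{proof}
Let $m=n-2t$ and $s=r-t$. The symmetric matrix $A'$ preserves the $(s+1)$-dimensional space of spherical functions, so this space has a basis of eigenfunctions with real eigenvalues.

Describe a spherical function $g$ by its sums $u_k$ over the spheres $S(m,k)$. A point of weight $k-1$ has $m-k+1$ neighbors of weight $k$, and a point of weight $k+1$ has $k+1$ of them. Hence $A'g=\la g$ is equivalent to
\[
\la u_k=(m-k+1)u_{k-1}+(k+1)u_{k+1}\quad(0\le k\le s),\qquad u_{-1}=u_{s+1}=0 .
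\]
This is the recurrence (\ref{eq:rec}) at $\xi=\frac{m-\la}2$, so it says that $u_k=u_0K_k(\xi)$ for $0\le k\le s+1$. A non-zero solution therefore exists exactly when $K_{s+1}(\xi)=0$, and it is unique up to a scalar. It follows that the $s+1$ eigenvalues are distinct, and that they account for all the roots of $K_{s+1}$. By the symmetry $\xi\mapsto m-\xi$ of the roots, they form the set $\Lambda_t$. The choice $u_0=1$ gives $g(y)=\varphi_{t,\la}(|y|)$.
\end{proof}

\emph{The decomposition.} When $p$ is basic, (\ref{eq:weight}) shows that the function in (\ref{eq:W}) is $p\otimes g$, where $g$ is the eigenfunction from the lemma. The three claims of Proposition~\ref{pro:basic} now give, in turn:
\begin{itemize}
\item $A$ acts on $W_t(\la)$ as multiplication by $\la$.
\item The spaces $W_t(\la)$ together span $\R^B$.
\item Each $f\in W_t(\la)$ is zero on $B(n,t-1)$, and lies in $V_t$ on each sphere $S(n,i)$ with $t\le i\le r$.
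\end{itemize}
Spaces with different $t$ are thus orthogonal on every sphere. Spaces with different $\la$ are orthogonal because $A$ is symmetric. So we have an orthogonal decomposition
\begin{equation}\label{eq:sum}
\R^B=\bigoplus_{t=0}^r\ \bigoplus_{\la\in\Lambda_t}W_t(\la).
\end{equation}

\emph{The restrictions.} Restricting (\ref{eq:sum}) to $S(n,i)$, we see that the subspaces $P_t|_{S(n,i)}\subseteq V_t$, $0\le t\le i$, span all functions on this sphere. Since the spaces $V_t$ are pairwise orthogonal, this forces
\begin{equation}\label{eq:onto}
P_t|_{S(n,i)}=V_t\qquad(t\le i\le r).
\end{equation}
Let $f\in W_t(\la)$ come from $p\in P_t$. As $\varphi_{t,\la}(0)=1$, the functions $f$ and $p$ agree on $S(n,t)$. The values of $p$ on $S(n,t)$ are its coefficients, since $p$ is multilinear and homogeneous of degree $t$. Hence $f|_{S(n,t)}$ determines $p$, and with it $f$. Together with (\ref{eq:onto}), this proves the third claim of the theorem. It also shows that $\dim W_t(\la)=\dim P_t$.

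\emph{The dimensions.} The numbers $d_t=\dim P_t$ do not depend on $r$. By (\ref{eq:sum}),
\[
\sum_{t=0}^r(r-t+1)\,d_t=\sum_{i=0}^r\binom ni\qquad\text{for every } 0\le r\le n/2 .
\]
Taking differences in $r$ gives $d_0+\cdots+d_r=\binom nr$, and taking them again gives $d_r=\binom nr-\binom n{r-1}$. With the lemma and (\ref{eq:sum}), this proves the first two claims. \qed

\subsection{Proof of Theorem~\ref{thm:general}}

Put $m=n-2t$, and replace the two balls by
\[
C=\bigcup_{i=r_1}^{r_2}S(n,i)\qquad\text{and}\qquad C'=\bigcup_{k=t^*-t}^{r_2-t}S(m,k).
\]
If $p$ is basic of degree $t$ and $p(x)\ne0$, then $x\in C$ if and only if $x'\in C'$. This is the only property of the balls used in the first claim of Proposition~\ref{pro:basic}, so that claim holds for $C$ and $C'$. The other two claims pass to $C$ by restriction from $B(n,r_2)$.

The normalized indicators of the spheres form an orthonormal basis of the spherical functions on $C'$. In this basis the adjacency matrix of $C'$ acts as $M_t$, since its $(k-1,k)$ entry is
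\[
k\binom mk\bigg/\sqrt{\binom m{k-1}\binom mk}=\sqrt{k(m-k+1)} .
\]
These entries are non-zero, so an eigenvector of $M_t$ is determined by its eigenvalue and its first coordinate. Hence the eigenvalues are distinct, and the spherical eigenfunctions $\varphi_{t,\la}(|y|)$ of $C'$ can be normalized by $\varphi_{t,\la}(t^*-t)=1$. Define $W_t(\la)$ by (\ref{eq:W}), using these functions. The eigenvalue equation, the location of the restrictions, and the orthogonal decomposition follow exactly as in the derivation of (\ref{eq:sum}).

Finally, the function in $W_t(\la)$ which comes from $p\in P_t$ agrees with $p$ on $S(n,t^*)$. So it remains to check that restriction to $S(n,i)$ is a bijection from $P_t$ to $V_t$ whenever $t\le i\le n/2$. It is onto by (\ref{eq:onto}). It is then also one-to-one, because the dimensions of $P_0,\ldots,P_i$ and those of $V_0,\ldots,V_i$ both add up to $\binom ni$. \qed

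\begin{thebibliography}{99}

\bibitem{AS} A. Avni and A. Samorodnitsky, \emph{Eigenvalues and eigenfunctions of a Hamming ball}, arXiv:2411.14597, 2024.

\bibitem{BLL} B. Bollob\'as, J. Lee and S. Letzter, \emph{Eigenvalues of subgraphs of the cube}, European J. Combin. 70 (2018), 125--148.

\bibitem{Fei} P. Feinsilver, \emph{Representations of sl(2) in the Boolean lattice, and the Hamming and Johnson schemes}, arXiv:1102.0368, 2011.

\bibitem{Fil} Y. Filmus, \emph{Orthogonal basis for functions over a slice of the Boolean hypercube}, arXiv:1406.0142, 2014.

\bibitem{FM} Y. Filmus and E. Mossel, \emph{Harmonicity and invariance on slices of the Boolean cube}, arXiv:1507.02713, 2015.

\bibitem{FT} J. Friedman and J.-P. Tillich, \emph{Generalized Alon--Boppana theorems and error-correcting codes}, SIAM J. Discrete Math. 19 (2005), 700--718.

\bibitem{Go} J. T. Go, \emph{The Terwilliger algebra of the hypercube}, European J. Combin. 23 (2002), 399--429.

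\bibitem{HL} J. A. Hogan and J. D. Lakey, \emph{Spatio-spectral limiting on hypercubes: eigenspaces}, arXiv:1812.08905, 2018.

\bibitem{James} G. D. James, \emph{The Representation Theory of the Symmetric Groups}, Lecture Notes in Mathematics 682, Springer, 1978.

\bibitem{Sri} M. K. Srinivasan, \emph{Symmetric chains, Gelfand--Tsetlin chains, and the Terwilliger algebra of the binary Hamming scheme}, J. Algebraic Combin. 34 (2011), 301--322.

\bibitem{Val} A. Valyuzhenich, \emph{On reduction for eigenfunctions of graphs}, arXiv:2305.12849, 2023.

\bibitem{VMV} K. Vorob'ev, I. Mogilnykh and A. Valyuzhenich, \emph{Minimum supports of eigenfunctions of Johnson graphs}, Discrete Math. 341 (2018), 2151--2158.

\end{thebibliography}

\end{document}
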